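\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\VT}{\mathrm{VT}}

\begin{document}
\title{Exponentially Tight Generalized Sphere Packing Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized sphere packing bound of Fazeli, Vardy, and Yaakobi is the value of a linear program attached to an error channel. For the binary single-deletion channel, the best known estimate of this value, due to Cullina and Kiyavash, exceeds $2^n/(n+1)$ by a term of order $2^n/n^3$. They asked whether the excess is in fact $O(2^{cn})$ for some $c<1$.

This paper answers their question. We prove that the bound, and hence the size of every binary single-deletion-correcting code of length $n\geq2$, is at most $2^n/(n+1)+2^{(2n-1)/3}/\sqrt{n-1}$. The Varshamov--Tenengolts codes are therefore optimal up to an exponentially small relative error. We also show that the excess of the linear program is $\Omega(2^{n/3}/n)$, so it is truly exponential. The weights behind the upper bound are obtained by integrating a differential equation on words. The same approach determines the bound, up to an exponentially small relative error, over every fixed alphabet, and it gives lower bounds of the same accuracy on deletion-covering codes. For the $Z$ channel, we prove that the fractional transversal which Fazeli, Vardy, and Yaakobi showed to be optimal for radii up to $20$ is optimal for every radius, as they conjectured.
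\end{abstract}

\section{Introduction}

The sphere packing argument bounds the size of a code by dividing the number of channel outputs by the size of an error ball. When the balls differ in size, one can give the outputs non-negative weights so that every ball weighs at least one. The total weight then bounds the size of every code. Kulkarni and Kiyavash~\cite{KK} applied this idea to deletions. Fazeli, Vardy, and Yaakobi~\cite{FVY} developed it for general channels and named the least possible total weight the \textbf{\emph{generalized sphere packing bound}}.

The central example is the binary single-deletion channel. Let $M_2(n)$ be the largest size of a length-$n$ code for this channel and let $\tau_2^*(n)$ be its generalized sphere packing bound. The Varshamov--Tenengolts code $\VT_0(n)$ corrects a deletion and has at least $2^n/(n+1)$ words~\cite{VT,Lev}. It is conjectured to be optimal~\cite{Sloane}, which is known for $n\leq 11$~\cite{NHAN}. Levenshtein~\cite{Lev} proved that $M_2(n)=(1+o(1))2^n/(n+1)$, and later work has reduced the error term. The bound $\tau_2^*(n)\leq(2^n-2)/(n-1)$ of~\cite{KK} has relative error about $2/n$. The improved weights of~\cite{FVY} still leave a relative error of order $1/n$; see~\cite{CK}. The best bound known to us for large $n$ is that of Cullina and Kiyavash~\cite{CK},
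\begin{equation}\label{eq:CK}
\tau_2^*(n)\leq \frac{2^n}{n+1}\Big(1+\frac{26}{n(n-1)}\Big).
\end{equation}
They also raised the following question: \textbf{\emph{is $\tau_2^*(n)\leq 2^n/(n+1)+O(2^{cn})$ for some $c<1$?}}

Our first goal is to answer this question. We prove that, for $n\geq4$,
\begin{equation}\label{eq:main}
\frac{2^{n/3-2}}{n+1}\;\leq\;\tau_2^*(n)-\frac{2^n}{n+1}\;\leq\;\frac{2^{(2n-1)/3}}{\sqrt{n-1}}.
\end{equation}
In particular, $M_2(n)=|\VT_0(n)|+O(2^{2n/3}/\sqrt n)$. Over an alphabet of any size $q$, we show that the generalized sphere packing bound is within $((3q+1)/4)^n$ of $q^n/((q-1)n+1)$. The same weights apply to deletion-covering codes, for which the lower bounds of~\cite{LRSY} (see also~\cite{XSG}) determine only the leading term when $q$ is fixed.

Our second goal concerns the $Z$ channel. An explicit fractional transversal was proposed in~\cite{FVY} for every radius $r$. It was verified there to be feasible and optimal for $r\leq20$, and conjectured to be so in general. We prove the conjecture.

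The weights in~\cite{KK,FVY,CK} depend on a few statistics of a word, such as its number of runs. Ours depend on the whole word, and they draw on ideas from algebraic combinatorics. Deletion chains of binary words were related to up-down patterns of permutations by Viennot~\cite{Vie}. The function $g_s$ of Section~\ref{sec:binary} is a specialization of a ribbon Schur function. It is a version of the paintbox construction of Gnedin and Olshanski~\cite{GO} in which the continuous part has negative mass. The vectors used for the lower bound in~\eqref{eq:main} are products of the noncommutative power sums of~\cite{GKLLRT}. None of these theories is assumed, and the identities we need are proved directly.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:gen} shows how an approximate solution of the ball equations yields packing and covering bounds. Section~\ref{sec:Z} treats the $Z$ channel. Section~\ref{sec:binary} proves~\eqref{eq:main}, and Section~\ref{sec:qary} treats larger alphabets. Section~\ref{sec:concl} lists what remains open, and one numerical estimate is left to the Appendix.

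\section{Definitions and Preliminaries}\label{sec:def}

Let $[q]=\{0,\dots,q-1\}$ with $q\geq 2$. The empty word is $\eps$, and $\rho(x)$ is the number of runs of a word $x$. The \textbf{\emph{ball}} $B(x)$ is the set of words obtained from $x$ by one deletion, with $B(\eps)=\emptyset$. It contains exactly one word for each run of $x$. Every $y\in[q]^{n-1}$ belongs to the balls of exactly $\Delta$ words of $[q]^n$, where
\[
\Delta=(q-1)n+1
\]
(see, e.g.,~\cite{KK}). We write $V=q^n/\Delta$. For $q=2$, this is the average sphere packing value $2^n/(n+1)$ of~\cite{FVY}.

A code $\mathcal C\subseteq[q]^n$ is \textbf{\emph{single-deletion-correcting}} if the balls of its words are disjoint, and \textbf{\emph{single-deletion-covering}} if their union is $[q]^{n-1}$. The largest size of a code of the first kind is $M_q(n)$, and the smallest size of a code of the second kind is $K_q(n)$.

For a real vector $z=(z_x)_{x\in[q]^n}$, the \textbf{\emph{load}} of $y\in[q]^{n-1}$ is $z(y)=\sum_{x:\,y\in B(x)}z_x$. A \textbf{\emph{fractional matching}} is a vector $z\geq0$ with all loads at most one; its entries lie in $[0,1]$. A \textbf{\emph{fractional transversal}} is a vector $w\geq0$ with $\sum_{y\in B(x)}w_y\geq1$ for all $x$. The generalized sphere packing bound $\tau_q^*(n)$ is the least total weight of a fractional transversal. By linear programming duality, it is also the largest total weight of a fractional matching. Hence $M_q(n)\leq\tau_q^*(n)$, and the choice $z_x=1/\Delta$ gives $\tau_q^*(n)\geq V$. We will use the bound of~\cite{KK},
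\begin{equation}\label{eq:KK}
\tau_q^*(n)\leq\frac{q^n-q}{(q-1)(n-1)},\qquad n\geq2.
\end{equation}
Finally, $[P]$ equals $1$ if a statement $P$ holds and $0$ otherwise.

\section{General Results and Observations}\label{sec:gen}

\subsection{Bounds from a Small Residual}

We do not insist that every ball weigh at least one. Given $w=(w_y)_{y\in[q]^{n-1}}$, we define its \textbf{\emph{residual}} by
\[
f(x)=1-\sum_{y\in B(x)}w_y,\qquad x\in[q]^n,
\]
and we ask only that $f$ be small. The norms below are taken with respect to counting measure on $[q]^n$.

\begin{lemma}\label{lem:res}
Let $w\geq0$ have residual $f$. Every real vector $z$ satisfies
\begin{equation}\label{eq:id}
\sum_xz_x=V+\sum_yw_y\big(z(y)-1\big)+\sum_x\Big(z_x-\frac1\Delta\Big)f(x).
\end{equation}
Moreover:
\begin{enumerate}
\item $\tau_q^*(n)\leq V+\sqrt{\tau_q^*(n)}\,\|f\|_2$ and $K_q(n)\geq V-\sqrt V\,\|f\|_2$.
\item If $f\geq0$, then $\tau_q^*(n)\leq V+\|f\|_1$ and $K_q(n)\geq V-\|f\|_1/\Delta$.
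\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Multiply the equation $1=\sum_{y\in B(x)}w_y+f(x)$ by $z_x-1/\Delta$ and sum over $x$. Each $y$ lies in $\Delta$ balls, so this gives~\eqref{eq:id}.

Take $z$ to be an optimal fractional matching, or the indicator of a smallest covering code. The sum over $y$ in~\eqref{eq:id} is non-positive in the first case and non-negative in the second. In both cases $0\leq z_x\leq1$, which proves 2). With $m=\sum_xz_x$, and since $\Delta\geq2$,
\begin{equation}\label{eq:var}
\sum_x\Big(z_x-\frac1\Delta\Big)^2\leq m\Big(1-\frac2\Delta\Big)+\frac V\Delta\leq\max\{m,V\}.
\end{equation}
Now 1) follows from the Cauchy--Schwarz inequality. Here we use $\tau^*_q(n)\geq V$, and for the covering bound we may assume $K_q(n)\leq V$.
\end{IEEEproof}

\subsection{Weights from a Differential Equation}

The next lemma is the source of all our weights for the deletion channel.

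\begin{lemma}\label{lem:flow}
Suppose that $f_s(x)$ is a polynomial in $s$ for every word $x$, that $f_0(x)=1$, and that
\begin{equation}\label{eq:flow}
\frac{d}{ds}f_s(x)=-\sum_{y\in B(x)}f_s(y)\qquad\text{for all }x\neq\eps.
\end{equation}
Then the weights $w_y=\int_0^tf_s(y)\,ds$ have residual $f_t$.
\end{lemma}
\begin{IEEEproof}
Integrate~\eqref{eq:flow} over $[0,t]$.
\end{IEEEproof}

As an informal guide, $f_s(y)$ behaves like $e^{-s\rho(y)}$ for small $s$. Thus $w_y$ refines the weight $1/\rho(y)$ of~\cite{KK}, while $f_t$ is exponentially small on typical words. Two facts must be proved in each application: that $w\geq0$, and that $f_t$ has small norm.

\section{The $Z$ Channel}\label{sec:Z}

In the $Z$ channel with radius $r$, up to $r$ ones of a binary word may turn into zeros. By symmetry~\cite{FVY}, its generalized sphere packing bound for length $n$ is the value of the program
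\begin{equation}\label{eq:Z}
\min\bigg\{\sum_{k=0}^n\binom nkw_k\ :\ w\geq0,\ \sum_{k=\max\{0,\ell-r\}}^{\ell}\binom\ell kw_k\geq1\ \text{ for }0\leq\ell\leq n\bigg\}.
\end{equation}
The value is $1$ if $n\leq r$. For $m\geq r\geq 1$, let $a^{(m)}=(a_0,\dots,a_m)$ be the unique solution of the triangular system
\begin{equation}\label{eq:a}
a_k=0\quad(m-r<k\leq m),\qquad\sum_{k=\ell-r}^{\ell}\binom\ell ka_k=1\quad(r\leq\ell\leq m).
\end{equation}
Solving~\eqref{eq:a} directly gives a recursion with negative coefficients. This is why its signs were checked one radius at a time in~\cite{FVY}. Subtracting consecutive equations removes the difficulty.

\begin{lemma}\label{lem:Zpos}
For all $m\geq r\geq1$, we have $a^{(m)}\geq0$.
\end{lemma}
\begin{IEEEproof}
The equation for $\ell=m$ gives $a_{m-r}=1/\binom mr$. For $r\leq\ell<m$, subtract equation $\ell$ from equation $\ell+1$. By Pascal's rule,
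\[
\binom\ell ra_{\ell-r}=\sum_{k=\ell-r+1}^{\ell+1}\binom{\ell}{k-1}a_k .
\]
The claim follows by downward induction on $\ell$.
\end{IEEEproof}

The weights in the next theorem are those proposed in~\cite{FVY}.

\begin{theorem}\label{thm:Z}
For all $n>r\geq1$, an optimal solution of~\eqref{eq:Z} is given by $w_0=1$ and $w_k=a^{(n)}_k$ for $1\leq k\leq n$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:Zpos}, $w\geq0$. The constraints with $\ell\leq r$ contain the term $w_0=1$. Those with $\ell=0$ or $\ell>r$ hold with equality. Hence $w$ is feasible.

The dual program maximizes $\sum_\ell y_\ell$ subject to $y\geq0$ and
\begin{equation}\label{eq:dual}
\sum_{\ell=k}^{\min\{k+r,n\}}\binom\ell ky_\ell\leq\binom nk,\qquad0\leq k\leq n.
\end{equation}
Let $b=a^{(n-1)}$, and put $y_0=1$ and $y_\ell=\binom n\ell b_{n-\ell}$ for $1\leq\ell\leq n$. Then $y\geq0$ and $y_1=\dots=y_r=0$, so~\eqref{eq:dual} is tight for $k=0$. For $k\geq1$, put $m=n-k$. Since $\binom\ell k\binom n\ell=\binom nk\binom m{n-\ell}$, the left side of~\eqref{eq:dual} equals
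\[
\binom nk\sum_{j=\max\{0,m-r\}}^m\binom mjb_j .
\]
If $m\geq r$, the last sum is $1$ by~\eqref{eq:a}. If $m<r$, it is at most $\sum_{j=0}^r\binom rjb_j=1$. Hence $y$ is feasible, and~\eqref{eq:dual} is tight for all $k\leq n-r$.

Finally, $w_k\ne0$ only if $k\leq n-r$, and $y_\ell\neq0$ only if $\ell=0$ or $\ell>r$. Complementary slackness therefore holds, and both vectors are optimal.
\end{IEEEproof}

\section{The Binary Deletion Channel}\label{sec:binary}

In this section $q=2$. We construct a solution of~\eqref{eq:flow}, prove that its weights are positive, and estimate its residual. We then derive the upper and lower bounds in~\eqref{eq:main}.

\subsection{The Construction}

For a real parameter $s$ and a binary word $v$, define a polynomial $F_v(a)$ by $F_\eps=1$ and
\begin{equation}\label{eq:F}
F_{0v}(a)=F_v(0)-s\int_0^aF_v,\qquad F_{1v}(a)=F_v(1)-s\int_a^1F_v .
\end{equation}
Let
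\[
g_s(v)=F_v(0)+F_v(1)-s\int_0^1F_v .
\]
We omit the subscript $s$ when no confusion can arise. At $s=0$, every $F_v$ equals $1$, so $g_0(v)=2$. Also $F_{0^m}(a)=\sum_{k\leq m}(-sa)^k/k!$, and therefore
\begin{equation}\label{eq:zeros}
g(0^m)=e_m+e_{m+1},\qquad\text{where }e_m=\sum_{k=0}^m\frac{(-s)^k}{k!}.
\end{equation}
By~\eqref{eq:F}, $F_{0v}+F_{1v}$ is the constant $g(v)$. Prepending a letter acts linearly on $F$, so $F_{u0v}+F_{u1v}=g(v)F_u$. This gives the multiplication rule familiar from ribbon Schur functions,
\begin{equation}\label{eq:mult}
g(u0v)+g(u1v)=g(u)g(v)\qquad\text{for all words }u,v.
\end{equation}
Deletion balls obey a matching product rule.

\begin{lemma}\label{lem:split}
For every function $h$ on binary words and all words $u,v$,
\[
\sum_{c\in\{0,1\}}\sum_{y\in B(ucv)}h(y)=\sum_{c\in\{0,1\}}\bigg(\sum_{u'\in B(u)}h(u'cv)+\sum_{v'\in B(v)}h(ucv')\bigg)+\big([u=\eps]+[v=\eps]\big)h(uv).
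\]
\end{lemma}
\begin{IEEEproof}
Fix $c$. List the words obtained from $ucv$ by one deletion in each run of $u$, one deletion in each run of $v$, and the deletion of $c$. Each word of $B(ucv)$ is listed once, except for $uv$. That word is listed one extra time if $u$ ends in $c$, and one extra time if $v$ begins with $c$. So, for this $c$, the sum over $B(ucv)$ equals the expression in large parentheses plus
\[
\big(1-[u\text{ ends in }c]-[v\text{ begins with }c]\big)h(uv).
\]
Summing over $c$ completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:deriv}
The function $f_s=g_s/2$ satisfies the hypotheses of Lemma~\ref{lem:flow}.
\end{lemma}
\begin{IEEEproof}
Only~\eqref{eq:flow} needs proof. Let
\[
E(x)=\frac{d}{ds}g(x)+\sum_{y\in B(x)}g(y)+[x=\eps].
\]
By~\eqref{eq:zeros}, $E(0^m)=0$ for all $m\geq0$. Differentiate~\eqref{eq:mult} and add the identity of Lemma~\ref{lem:split} with $h=g$, simplified by~\eqref{eq:mult}. The result is
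\[
E(u0v)+E(u1v)=E(u)g(v)+g(u)E(v).
\]
The words $u$, $v$, and $u0v$ have fewer ones than $u1v$. Hence $E=0$ by induction on the number of ones.
\end{IEEEproof}

For $n\geq2$, the weights we use are
\begin{equation}\label{eq:w}
w_y=\frac12\int_0^{3/4}g_s(y)\,ds,\qquad y\in\{0,1\}^{n-1}.
\end{equation}
By Lemmas~\ref{lem:flow} and~\ref{lem:deriv}, their residual is $g_{3/4}/2$.

\subsection{Positivity of the Weights}

The integrand in~\eqref{eq:w} can be negative, so we need a pointwise estimate. For $0\leq s\leq3/4$, let
\[
\theta=\max\{1-4s/5,\ 4/5\},\qquad\eta_j=\theta^j-(1-s)^j\geq0 .
\]
We claim that
\begin{equation}\label{eq:theta}
1-s+\frac{s^2}{2\theta^2}\leq\theta.
\end{equation}
Since $\theta\geq4/5$, the left side is at most $1-s+25s^2/32$. For $s\leq1/4$, this is at most $1-4s/5$. On $[1/4,3/4]$, it is convex and is below $4/5$ at both endpoints. This proves~\eqref{eq:theta}.

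\begin{lemma}\label{lem:point}
Let $0\leq s\leq3/4$, and let $v$ be a non-empty word with first letter $c$ and $j+1$ runs. Then
\[
\max_{0\le a\le1}|F_v(a)|\leq\theta^j,\qquad|F_v(c)-(1-s)^j|\leq\eta_j,\qquad|F_v(1-c)-(1-s)^{j+1}|\leq\eta_{j+1}.
\]
\end{lemma}
\begin{IEEEproof}
We use induction on the length of $v$. Write $v=cv'$ and $A=F_v(c)=F_{v'}(c)$. If $v'=\eps$, then $A=1$ and $j=0$. If $v'$ begins with $c$, it has $j+1$ runs, and we apply the second inequality to $v'$. If $v'$ begins with $1-c$, it has $j$ runs, and we apply the third inequality to $v'$. In every case $|A-(1-s)^j|\leq\eta_j$. This is the second inequality for $v$, and it implies $|A|\leq\theta^j$.

Next, we show that the derivative of $F_{v'}$ has absolute value at most $s\theta^{j-2}$ on $[0,1]$. It is zero if $v'=\eps$. Otherwise it is $\pm sF_{v''}$, where $v''$ is $v$ without its first two letters. If $v''\neq\eps$, then $v''$ has at least $j-1$ runs, so $|F_{v''}|\leq\theta^{j-2}$ by induction. If $v''=\eps$, then $j\leq1$, so $F_{v''}=1\leq\theta^{j-2}$.

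By~\eqref{eq:F}, $F_v(a)$ equals $A$ minus $s$ times the integral of $F_{v'}$ over the interval between $c$ and $a$. With $d=|a-c|$, it follows that
\begin{equation}\label{eq:taylor}
|F_v(a)-(1-sd)A|\leq\tfrac12s^2d^2\theta^{j-2}.
\end{equation}
Thus $|F_v(a)|\leq\theta^j\big(1-sd+s^2d^2/(2\theta^2)\big)$. The last factor is convex in $d$, equals $1$ at $d=0$, and is at most $\theta\leq1$ at $d=1$ by~\eqref{eq:theta}. This proves the first inequality. Taking $d=1$ in~\eqref{eq:taylor} and using~\eqref{eq:theta} again, we obtain
\[
|F_v(1-c)-(1-s)^{j+1}|\leq(1-s)\eta_j+\tfrac12s^2\theta^{j-2}\leq\eta_{j+1},
\]
which is the third.
\end{IEEEproof}

\begin{lemma}\label{lem:wpos}
The weights~\eqref{eq:w} satisfy $w_y\geq\dfrac1{16(\rho(y)+1)}\geq\dfrac1{16n}$.
\end{lemma}
\begin{IEEEproof}
Let $y$ have first letter $c$ and $j+1$ runs. Let $\tilde y$ be $y$ with the letter $1-c$ prepended; it has $j+2$ runs. By~\eqref{eq:F}, $g(y)=F_y(c)+F_{\tilde y}(c)$. Apply the second inequality of Lemma~\ref{lem:point} to $y$ and the third to $\tilde y$. This gives
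\[
g_s(y)\geq L_j(s)+L_{j+2}(s),\qquad\text{where }L_i(s)=2(1-s)^i-\theta^i .
\]
Integrating $\theta^i$ separately over $[0,1/4]$ and $[1/4,3/4]$, we find
\[
(i+1)\int_0^{3/4}L_i(s)\,ds=\frac34-\frac{4^{-i}}2-\frac{i-1}2\Big(\frac45\Big)^i .
\]
The right side is $3/4$ for $i=0$ and $5/8$ for $i=1$. The sequence $(i-1)(4/5)^i$ is largest at $i=5$ and $i=6$, where it equals $1.31072$. So for $i\geq2$ the right side is at least $3/4-1/32-0.65536>1/16$. Therefore
\[
w_y\geq\frac1{32}\Big(\frac1{j+1}+\frac1{j+3}\Big)\geq\frac1{16(j+2)}.
\]
Since $j+2=\rho(y)+1\leq n$, the lemma follows.
\end{IEEEproof}

\subsection{The Size of the Residual}

The rule~\eqref{eq:mult} makes the Fourier coefficients of $g$ factor. For $m\geq1$, define
\[
\gamma_m=\sum_{x\in\{0,1\}^{m-1}}(-1)^{x_1+\dots+x_{m-1}}g(x),
\]
which is a polynomial in $s$. A \emph{composition} of $N$ is a sequence of positive integers with sum $N$.

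\begin{lemma}\label{lem:fourier}
We have
\begin{equation}\label{eq:parseval}
\sum_{x\in\{0,1\}^n}g(x)^2=2^{-n}\sum\gamma_{m_1}^2\cdots\gamma_{m_k}^2,
\end{equation}
where the sum on the right is over all compositions $(m_1,\dots,m_k)$ of $n+1$. Furthermore, $\gamma_1=2-s$, and for $m\geq2$,
\begin{equation}\label{eq:gamma}
\gamma_m(s)=\int_0^s\sum_{\substack{i+j=m-1\\ i,j\geq1}}\gamma_i(\sigma)\gamma_j(\sigma)\,d\sigma .
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $S\subseteq\{1,\dots,n\}$, let $\hat g(S)=\sum_x(-1)^{\sum_{i\in S}x_i}g(x)$. The positions outside $S$ cut a word into blocks, possibly empty, of lengths $m_1-1,\dots,m_k-1$. This is a bijection between the sets $S$ and the compositions of $n+1$. Summing first over the letters outside $S$ and using~\eqref{eq:mult}, we get $\hat g(S)=\gamma_{m_1}\cdots\gamma_{m_k}$. Parseval's identity now gives~\eqref{eq:parseval}.

Let $\Gamma=\sum_{m\geq1}\gamma_m\zeta^m$, a formal power series in $\zeta$. By Fourier inversion, $2^ng(0^n)=\sum_S\hat g(S)$, which is the coefficient of $\zeta^{n+1}$ in $\Gamma/(1-\Gamma)$. Together with~\eqref{eq:zeros}, this yields
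\[
\frac{1+\Gamma}{1-\Gamma}=1+\sum_{n\geq0}g(0^n)(2\zeta)^{n+1}=e^{-2s\zeta}\,\frac{1+2\zeta}{1-2\zeta}.
\]
Hence $\Gamma=2\zeta$ at $s=0$. Taking the logarithmic derivative in $s$ gives $\partial\Gamma/\partial s=\zeta\Gamma^2-\zeta$. The formulas for $\gamma_m$ follow by comparing coefficients.
\end{IEEEproof}

\begin{lemma}\label{lem:norm}
The residual $f=g_{3/4}/2$ of the weights~\eqref{eq:w} satisfies $\|f\|_2\leq2^{(n-2)/6}$.
\end{lemma}
\begin{IEEEproof}
Let $s=3/4$, $\lambda=2^{-4/3}$, and $\phi_m=\gamma_m^2\lambda^m$. Lemma~\ref{lem:num} in the Appendix shows that $\sum_m\phi_m<1$. Let $p_N$ be the sum of $\phi_{m_1}\cdots\phi_{m_k}$ over all compositions of $N$, with $p_0=1$. Then $p_N=\sum_{m=1}^N\phi_mp_{N-m}$, so $p_N\leq1$ by induction. By~\eqref{eq:parseval},
\[
\|f\|_2^2=\tfrac14\,2^{-n}\lambda^{-(n+1)}p_{n+1}\leq2^{(n-2)/3},
\]
as required.
\end{IEEEproof}

\subsection{The Upper Bound}

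We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
For all $n\geq2$,
\[
\frac{2^n}{n+1}\leq M_2(n)\leq\tau_2^*(n)\leq\frac{2^n}{n+1}+\frac{2^{(2n-1)/3}}{\sqrt{n-1}} .
\]
\end{theorem}
\begin{IEEEproof}
The first inequality comes from $\VT_0(n)$. By Lemma~\ref{lem:wpos}, the weights~\eqref{eq:w} are non-negative, so Lemma~\ref{lem:res} applies. Using~\eqref{eq:KK} and Lemma~\ref{lem:norm},
\[
\tau_2^*(n)-V\leq\sqrt{\tau_2^*(n)}\,\|f\|_2\leq\frac{2^{n/2}}{\sqrt{n-1}}\cdot2^{(n-2)/6}=\frac{2^{(2n-1)/3}}{\sqrt{n-1}},
\]
which is the last inequality.
\end{IEEEproof}

The same weights control covering codes, and they show that every optimal correcting code is nearly perfect.

\begin{corollary}\label{cor:cover}
Let $n\geq2$.
\begin{enumerate}
\item $K_2(n)\geq 2^n/(n+1)-2^{(2n-1)/3}/\sqrt{n+1}$.
\item If a single-deletion-correcting code has at least $2^n/(n+1)$ words, then its balls miss at most $16n\,2^{(2n-1)/3}/\sqrt{n-1}$ words of length $n-1$.
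\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Part 1) follows from Lemmas~\ref{lem:res}, \ref{lem:wpos}, and~\ref{lem:norm}. For 2), let $z$ be the indicator of the code $\mathcal C$. By~\eqref{eq:id} and~\eqref{eq:var}, the total weight of the missed words is at most
\[
V-|\mathcal C|+\sqrt{|\mathcal C|}\,\|f\|_2\leq 2^{(2n-1)/3}/\sqrt{n-1}.
\]
Each of them weighs at least $1/(16n)$.
\end{IEEEproof}

The $n+1$ Varshamov--Tenengolts codes partition $\{0,1\}^n$, and each is a covering code (see~\cite{Sloane,LRSY}). Thus $K_2(n)\leq2^n/(n+1)$, and part 1) is tight up to its error term.

Theorem~\ref{thm:main} is stronger than~\eqref{eq:CK} for every $n\geq12$. Table~\ref{tab} compares it with the bound of~\cite{FVY} and with the numerical values in~\cite{CK}. The latter are computed from Theorem~1 of that paper and are sharper than~\eqref{eq:CK} in this range.

\begin{table}[h]
\centering
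\caption{Single-deletion channel: upper bounds and the Varshamov--Tenengolts codes}\label{tab}
\begin{tabular}{|c||c|c|c|c|}
\hline
$n$ & \cite{FVY} & \cite{CK} & Theorem~\ref{thm:main} & $|\VT_0(n)|$\\ \hline\hline
17 & 7882 & 7825 & 7793 & 7286\\
18 & 14845 & 14727 & 14585 & 13798\\
19 & 28059 & 27820 & 27430 & 26216\\
20 & 53202 & 52720 & 51811 & 49940\\
21 & 101163 & 100194 & 98232 & 95326\\
22 & 192850 & 190912 & 186865 & 182362\\
23 & 368478 & 364621 & 356511 & 349536\\
24 & 705511 & 697865 & 681934 & 671092\\ \hline
\end{tabular}
\end{table}

\subsection{A Lower Bound on the Linear Program}

No choice of weights can remove the exponential term from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
For all $n\geq4$, we have $\tau_2^*(n)\geq\big(2^n+2^{n/3-2}\big)/(n+1)$.
\end{theorem}
\begin{IEEEproof}
Call a function $\psi$ on the words of one positive length \emph{balanced} if all its loads are zero. Equivalently, $\sum_x\psi(x)\sum_{y\in B(x)}h(y)=0$ for every $h$.

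For odd $m\geq3$, define $\psi_m$ on $\{0,1\}^{m-1}$ by $\psi_m(0^{m-1-i}1^i)=(-1)^i$ for $0\le i\le m-1$, and $\psi_m=0$ elsewhere. Its values sum to $1$. The balls of the words in its support contain only words of the form $0^a1^b$. Each such word lies in exactly two of these balls, those of $0^{a+1}1^b$ and $0^a1^{b+1}$, and these carry opposite signs. So $\psi_m$ is balanced.

If $\psi$ and $\psi'$ are balanced, define $(\psi*\psi')(ucv)=\psi(u)\psi'(v)$ for $c\in\{0,1\}$. Multiplying the identity of Lemma~\ref{lem:split} by $\psi(u)\psi'(v)$ and summing over $u$ and $v$ shows that $\psi*\psi'$ is balanced. Its sum is twice the product of the sums of $\psi$ and $\psi'$.

Write $n+1=m_1+\dots+m_k$, where every part is $3$, except for at most one part equal to $5$ or $7$. Then $k\geq(n-3)/3$. The function $\psi=\psi_{m_1}*\dots*\psi_{m_k}$ on $\{0,1\}^n$ is balanced, takes values in $\{0,\pm1\}$, and has sum $2^{k-1}$. Thus $z_x=(1+\psi(x))/(n+1)$ is a fractional matching of total weight $(2^n+2^{k-1})/(n+1)$.
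\end{IEEEproof}

It is known (see~\cite{Sloane}) that
\[
|\VT_0(n)|=\frac1{2(n+1)}\sum_{d\mid n+1,\ d\text{ odd}}\varphi(d)\,2^{(n+1)/d},
\]
where $\varphi$ is Euler's function. If $3\nmid n+1$, this is $2^n/(n+1)+O(2^{n/5})$. For such lengths, Theorem~\ref{thm:lower} gives $\tau_2^*(n)-|\VT_0(n)|=\Omega(2^{n/3}/n)$. So the generalized sphere packing bound alone cannot prove the optimality of $\VT_0(n)$ for all large $n$, as was anticipated in~\cite{CK}.

\section{Non-Binary Deletion Channels}\label{sec:qary}

The rule~\eqref{eq:mult} is special to two letters. For a general alphabet we use the power series solution of~\eqref{eq:flow}, and we stop while it is still positive. For $x\in[q]^n$, let $N_k(x)$ be the number of chains $x=x^0,x^1,\dots,x^k$ with $x^{i+1}\in B(x^i)$ for all $i$. Put
\begin{equation}\label{eq:series}
f_s(x)=\sum_{k=0}^n\frac{(-s)^k}{k!}N_k(x).
\end{equation}
Since $N_0(x)=1$ and $N_k(x)=\sum_{y\in B(x)}N_{k-1}(y)$ for $k\geq1$, the hypotheses of Lemma~\ref{lem:flow} hold. The next proof follows the ratio induction used for hard-core models at negative activity~\cite{SS}.

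\begin{lemma}\label{lem:qpos}
For $0\leq s\leq1/4$, the function~\eqref{eq:series} is positive on every word.
\end{lemma}
\begin{IEEEproof}
Append to $x$ a new symbol in position $n+1$. Call the deletion of a position in $\{1,\dots,n\}$ \emph{legal} if its letter differs from the nearest surviving letter to its right, that is, if it currently ends a run. The chains counted by $N_k(x)$ correspond bijectively to sequences of $k$ legal deletions. For $S\subseteq\{1,\dots,n\}$, let $\pi(S)$ be the probability that deleting $S$ in a uniformly random order uses only legal deletions. Define
\[
Z_0=1,\qquad Z_m=\sum_{S\subseteq\{1,\dots,m-1\}}(-s)^{|S|}\pi(S)\quad(1\leq m\leq n+1).
\]
Then $f_s(x)=Z_{n+1}$.

The legality of a deletion depends only on the relative order within the maximal interval of $S$ that contains it, because the position just after that interval is never deleted. Hence $\pi(S)$ is the product of the values of $\pi$ on the maximal intervals of $S$. Group the sets $S$ by the length $j\geq0$ of their maximal interval ending at $m-1$. We obtain
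\[
Z_m=\sum_{j=0}^{m-1}(-1)^jt_j,\qquad t_j=s^j\,\pi(\{m-j,\dots,m-1\})\,Z_{m-1-j}.
\]
Legality does not depend on the positions to the left, so $\pi(\{m-j,\dots,m-1\})$ is non-increasing in $j$.

We claim that $Z_m\geq Z_{m-1}/2>0$ for $m\geq1$. This is clear for $m=1$. If it holds for all smaller indices, then $0\leq t_{j+1}\leq2s\,t_j\leq t_j/2$. The sum above is then alternating with non-increasing terms, so $Z_m\geq t_0-t_1\geq t_0/2=Z_{m-1}/2$.
\end{IEEEproof}

\begin{theorem}\label{thm:qary}
For all $q\geq2$ and $n\geq1$,
\[
\frac{q^n}{(q-1)n+1}\leq\tau_q^*(n)\leq\frac{q^n}{(q-1)n+1}+\Big(\frac{3q+1}4\Big)^n,\qquad
K_q(n)\geq\frac{q^n-((3q+1)/4)^n}{(q-1)n+1}.
\]
\end{theorem}
\begin{IEEEproof}
Take $t=1/4$ in Lemma~\ref{lem:flow}. By Lemma~\ref{lem:qpos}, the weights and the residual $f_{1/4}$ are positive. By part 2) of Lemma~\ref{lem:res}, it suffices to show that $\sum_xf_{1/4}(x)\leq((3q+1)/4)^n$.

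Counting chains from their last word gives $\sum_xN_k(x)=q^{n-k}\prod_{i=n-k+1}^n((q-1)i+1)$. With $\alpha=1/(q-1)$ and $p=(q-1)/(4q)$, it follows that
\[
q^{-n}\sum_xf_{1/4}(x)=\sum_{k=0}^n\binom{n+\alpha}k(-p)^k .
\]
The right side is a Taylor polynomial of $(1-p)^{n+\alpha}$. Since $0<\binom{n+\alpha}{n+1}\leq\alpha\leq1$, the Lagrange remainder has absolute value at most $\alpha p^{n+1}(1-p)^{\alpha-1}$. As $p<1/4$, we have $p^n\leq(1-p)^{2n}\leq(1-p)^{n+1}$. Also $(1-p)^\alpha\leq1-\alpha p$. Hence the right side is at most
\[
(1-p)^{n+\alpha}(1+\alpha p)\leq(1-p)^n .
\]
Finally, $q(1-p)=(3q+1)/4$.
\end{IEEEproof}

For fixed $q$, the bound~\eqref{eq:KK} exceeds $V$ by a relative error of order $1/n$. Theorem~\ref{thm:qary} therefore gives a smaller upper bound on $M_q(n)$ for all large $n$.

\section{Conclusions and Discussion}\label{sec:concl}

We determined the generalized sphere packing bound of the single-deletion channel up to an exponentially small relative error, over every fixed alphabet. In the binary case, the largest correcting codes and the smallest covering codes are thereby determined to the same accuracy. We also solved the linear program of the $Z$ channel for every radius.

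Several questions remain. The exact optimality of $\VT_0(n)$ is not settled here, and by Theorem~\ref{thm:lower} a proof will need more than this linear program. The exponent of $\tau_2^*(n)-2^n/(n+1)$ lies between $1/3$ and $2/3$, and we do not know its value. It would also be interesting to apply the differential equation to grain errors and to multiple deletions.

\appendix[The Coefficient Estimate]

\begin{lemma}\label{lem:num}
For $s=3/4$ and $\lambda=2^{-4/3}$, we have $\sum_{m\geq1}\gamma_m^2\lambda^m<1$.
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:gamma} and induction, $\gamma_m=0$ for even $m$. Put $b_k=\gamma_{2k+1}$, and let primes denote derivatives in $s$. Then $b_0=2-s$, and for $k\geq1$,
\[
b_k(0)=0,\qquad b_k'=\sum_{i+j=k-1}b_ib_j .
\]
In particular, $b_k\geq0$ on $[0,3/4]$, and
\begin{align*}
b_1&=4s-2s^2+\tfrac13s^3,\\
b_2&=8s^2-\tfrac{16}3s^3+\tfrac43s^4-\tfrac2{15}s^5,\\
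b_3&=16s^3-\tfrac{40}3s^4+\tfrac{68}{15}s^5-\tfrac{34}{45}s^6+\tfrac{17}{315}s^7 .
\end{align*}

Let $\beta=b_1/b_0$, so that $\beta'=b_0+b_1/b_0^2\geq b_0$. We claim that $b_k\leq b_0\beta^k$ on $[0,3/4]$. Equality holds for $k=0$ and $k=1$. For $k\geq2$, both sides vanish at $s=0$, and by induction
\[
(b_0\beta^k)'=(b_1\beta^{k-1})'=b_0^2\beta^{k-1}+(k-1)b_0\beta^{k-1}\beta'\geq k\,b_0^2\beta^{k-1}\geq b_k' .
\]
This proves the claim.

At $s=3/4$ we have $b_0=5/4$, $b_1=129/64$, $b_2<2.641$, $b_3<3.48$, and $\beta=129/80$. Since $\lambda<0.397$,
\[
b_0^2\lambda<0.621,\quad b_1^2\lambda^3<0.255,\quad b_2^2\lambda^5<0.069,\quad b_3^2\lambda^7<0.019,\quad\beta^2\lambda^2<0.41 .
\]
By the claim, the terms with $k\geq4$ contribute at most $0.621\cdot0.41^4/0.59<0.030$. The whole sum is therefore less than $0.994$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{CK}
D.~Cullina and N.~Kiyavash, ``Generalized sphere-packing bounds on the size of codes for combinatorial channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, pp.~4454--4465, 2016. Statements are quoted from arXiv:1405.1464.

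\bibitem{FVY}
A.~Fazeli, A.~Vardy, and E.~Yaakobi, ``Generalized sphere packing bound,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, no.~5, 2015. Statements are quoted from arXiv:1401.6496.

\bibitem{GKLLRT}
I.~M.~Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~S.~Retakh, and J.-Y.~Thibon, ``Noncommutative symmetric functions,'' \emph{Adv. Math.}, vol.~112, pp.~218--348, 1995.

\bibitem{GO}
A.~Gnedin and G.~Olshanski, ``Coherent permutations with descent statistic and the boundary problem for the graph of zigzag diagrams,'' \emph{Int. Math. Res. Not.}, Art.~ID 51968, 2006.

\bibitem{KK}
A.~A.~Kulkarni and N.~Kiyavash, ``Nonasymptotic upper bounds for deletion correcting codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, pp.~5115--5130, 2013.

\bibitem{LRSY}
A.~Lenz, C.~Rashtchian, P.~H.~Siegel, and E.~Yaakobi, ``Covering codes using insertions or deletions,'' \emph{IEEE Trans. Inform. Theory}, vol.~67, 2021; arXiv:1911.09944.

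\bibitem{Lev}
V.~I.~Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, pp.~707--710, 1966.

\bibitem{NHAN}
K.~Nakasho, M.~Hagiwara, A.~Anderson, and J.~B.~Nation, ``The tight upper bound for the size of single deletion error correcting codes in dimension 11,'' arXiv:2309.14736, 2023.

\bibitem{SS}
A.~D.~Scott and A.~D.~Sokal, ``The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma,'' \emph{J. Stat. Phys.}, vol.~118, pp.~1151--1261, 2005.

\bibitem{Sloane}
N.~J.~A.~Sloane, ``On single-deletion-correcting codes,'' in \emph{Codes and Designs}, de Gruyter, 2002, pp.~273--291; arXiv:math/0207197.

\bibitem{VT}
R.~R.~Varshamov and G.~M.~Tenengolts, ``Codes which correct single asymmetric errors,'' \emph{Avtomatika i Telemekhanika}, vol.~26, pp.~288--292, 1965.

\bibitem{Vie}
G.~Viennot, ``Maximal chains of subwords and up-down sequences of permutations,'' \emph{J. Combin. Theory Ser. A}, vol.~34, pp.~1--14, 1983.

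\bibitem{XSG}
C.~Xie, Y.~Sun, and G.~Ge, ``New bounds for covering codes under insertions or deletions,'' arXiv:2606.15379, 2026.

\end{thebibliography}
\end{document}
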